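# Smoothing with a variable parameter: a short proof of Catanese's symplectomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catanese proved that ℚ-Gorenstein smoothings of two fibres of an equisingular projective family of surfaces with cyclic quotient singularities are symplectomorphic. He proved the same for singularities with a unique smoothing component. We give a short proof that replaces the gluing of Milnor fibres by one formula, in which the deformation parameter depends on the point. The argument works in all dimensions, gives a symplectic isotopy inside projective space, and does not need equisingularity.

## 1. Introduction

Write $\mathbb P=\mathbb P^N_{\mathbb C}$, and let $\omega$ be the Fubini–Study form, normalised to represent the hyperplane class.

**Theorem A** (Catanese [C2, Theorem 1.1]). *Let $\mathcal X,\mathcal X'\subset\mathbb P\times\Delta$ be flat families of normal surfaces over the disc of radius 2, with smooth fibres for $t\ne0$. Suppose that $X_0$ and $X_0'$ are projectively equivalent to the fibres $Y_0$ and $Y_1$ of an equisingular family $\mathcal Y\subset\mathbb P\times\Delta$. Assume one of the following:*

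*(1) $X_0$ and $X_0'$ have cyclic quotient singularities, and $\mathcal X,\mathcal X'$ are ℚ-Gorenstein smoothings;*

*(1′) every singularity of $X_0$ and $X_0'$ has a unique smoothing component.*

*Then $(X_1,\omega)$ and $(X_1',\omega)$ are symplectomorphic, and in particular diffeomorphic.*

We take "equisingular" to mean locally analytically trivial. The word is not defined in [C2], so we also treat the weaker, topological meaning in §5.1.

### Previous work

Manetti [M, Theorem 1.5] proved that smooth surfaces connected by ℚ-Gorenstein families with singularities of class T are diffeomorphic. He used Bonahon's description of the diffeomorphisms of lens spaces. Catanese [C1] obtained the symplectic statement for $X_0=X_0'$ using branched covers and the theory of Auroux and Katzarkov. For Wahl singularities, Evans and Urzúa [EU, Lemma 5.3] identify a ℚ-Gorenstein smoothing with an almost toric surgery.

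The simplest proof of the full theorem that I know is the one in [C2]; see also [C3, §3]. It assembles the semiuniversal deformations along $\mathcal Y$ and trivialises the family of links. Four applications of an Ehresmann theorem with boundary give compatible trivialisations of collars, exteriors and Milnor fibres. These pieces are joined by necks and embedded by a relative Whitney theorem. The necks are then made nearly complex, and Moser's theorem is applied.

### What is new

Let $X_t$ be a smoothing of $Y\subset\mathbb P$ that is defined only in a neighbourhood $U$ of the singular points. Let $\chi$ be a cutoff function supported in $U$ and equal to 1 near those points. Put

$$W_t=\{x\in U:\ x\in X_{t\chi(x)}\}\ \cup\ (Y\setminus U).\tag{$*$}$$

By the chain rule, $W_t$ is a closed symplectic submanifold for small $t\ne0$. By convexity, its isotopy class does not depend on $\chi$. If the smoothing is global, the choice $\chi\equiv1$ gives $X_t$ itself. The same formula works when $Y$ moves in a family.

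No links, Milnor fibres, compatible trivialisations or embedding theorems are needed, and the diffeomorphism needs no separate proof. For Theorem A we quote the same deformation theory as [C2].

The argument also proves more. Fix one of the following two settings, and call a flat family over a disc *admissible* if it satisfies the stated condition.

- **(Q)** The fibres are surfaces with singularities of class T, that is, quotient singularities admitting a ℚ-Gorenstein smoothing. The total space is ℚ-Gorenstein.
- **(U)** The fibres, of any dimension, have isolated singularities, each with exactly one smoothing component.

Two closed symplectic submanifolds of $\mathbb P$ are *isotopic* if they are joined by a piecewise smooth path of such submanifolds. Write $[W]$ for the isotopy class of $W$.

**Theorem B.** *In either setting, one can attach an isotopy class $\langle Y\rangle$ to every variety $Y\subset\mathbb P$ with the allowed singularities, so that:*

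*(i) $\langle Y\rangle=[Y]$ if $Y$ is smooth;*

*(ii) $\langle Y_s\rangle$ is constant in every admissible family $\mathcal Y\subset\mathbb P\times\Delta$.*

Singularities may split or change type along the family.

The plan of attaching a manifold to each singular fibre and proving local constancy is Manetti's. Approximating a singular variety by nearly complex submanifolds is Catanese's idea, following Donaldson. For a node, $(*)$ is the familiar smoothing $zw=t\chi$ of symplectic curves. The contribution here is to apply this device to the parameter of an arbitrary flat family, and to use it for all the comparisons as well as for the construction.

## 2. Conventions and standard facts

A *variety* is a reduced closed subspace of $\mathbb P$ of pure dimension $n\ge1$ with isolated singularities. A *family* in an open set $U\subset\mathbb P$ over a reduced complex space $B$ is a closed subspace $\mathcal Z\subset U\times B$, flat over $B$, with fibres $Z_b$ of pure dimension $n$. An *arc* is a holomorphic map from a small disc. We use two basic facts.

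**(F1)** If $x$ is a smooth point of $Z_b$, then near $(x,b)$ the family is a holomorphic graph $x''=h(x',b)$, in suitable coordinates $(x',x'')\in\mathbb C^n\times\mathbb C^{N-n}$. This is the statement that a flat map with smooth fibre is smooth.

**(F2)** Let $(B,0)$ be an irreducible germ and $D$ a proper analytic subgerm. There are arbitrarily small representatives in which $B\setminus D$ is connected by piecewise smooth paths, and every point of $B$ is the centre $\gamma(0)$ of an arc with $\gamma(t)\notin D$ for $t\ne0$. Indeed, $B_{\rm reg}\setminus D$ is a connected manifold, and by curve selection an arc from any point enters it. We say that such an arc *leaves $D$*.

Call a real-linear map $T_x\mathbb P\to\mathbb C^{N-n}$ *good* if it is surjective and its kernel is symplectic. This is an open condition, and complex-linear surjections are good.

**Lemma 1** (symplectic parallel transport). *Let $\mathcal W\subset\mathbb P\times[0,1]$ be closed. Suppose that near each of its points it is the zero set of a smooth map $G(x,\lambda)$ with $d_xG$ good. Then its fibres are closed symplectic submanifolds, all symplectomorphic.*

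*Proof.* The map $\mathcal W\to[0,1]$ is a proper submersion. The pull-back $\Omega$ of $\omega$ to $\mathcal W$ is nondegenerate on the fibres, so its kernel is a line field transverse to them. Let $v$ be the lift of $\partial_\lambda$ to this kernel. Then $L_v\Omega=d\iota_v\Omega+\iota_vd\Omega=0$, so the flow of $v$ identifies the fibres symplectically. ∎

In particular, isotopic submanifolds are symplectomorphic.

## 3. Letting the parameter vary

Consider the following data.

- A family of varieties $\mathcal Y\subset\mathbb P\times\Delta$ over a small disc. Put $\Sigma=\operatorname{Sing}Y_0$.
- A family $\mathcal Z\subset U\times B$ in an open set $U\supset\Sigma$, over an irreducible germ $(B,0)\subset(\mathbb C^m,0)$. Its fibres are smooth outside a proper analytic subgerm $D\subset B$.
- An arc $g:(\Delta,0)\to(B,0)$ with $\mathcal Y|_U=g^*\mathcal Z$. Thus $Y_s\cap U=Z_{g(s)}$.
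- Open sets $I\supset\Sigma$ ("inside") and $O\supset\mathbb P\setminus U$ ("outside") with disjoint closures.

The remaining set $C=\mathbb P\setminus(I\cup O)$ is a compact subset of $U\setminus\Sigma$.

We shall interpolate linearly between parameters across $C$. If $B$ is singular, a segment may leave $B$, so we first extend the family near $C$.

**Lemma 2.** *There are an open set $A$ with $C\subset A\subset U$, a ball $P$ about $0$ in $\mathbb C^m$, and a closed set $\widetilde{\mathcal Z}\subset A\times P$ such that:*

*(a) $\widetilde Z_b=Z_b\cap A$ for $b\in B\cap P$;*

*(b) near each of its points $(x,0)$, the set $\widetilde{\mathcal Z}$ is the zero set of a smooth map $F(x,b)$ with $d_xF$ good.*

*Proof.* If $B$ is open in $\mathbb C^m$, take $A=U\setminus\Sigma$ and the restriction of $\mathcal Z$, and use (F1). This is the only case needed in setting (Q).

In general, choose $A\supset C$ with $\bar A\subset U\setminus\Sigma$, and put $C_0=Z_0\cap\bar A$. Extend the normal bundle $\nu$ of $Z_0\setminus\Sigma$ to a smooth bundle near $C_0$. Cover $C_0$ by finitely many charts with equations $F_i=x''-h_i(x',b)$ as in (F1), and extend each $h_i$ holomorphically to all small $b\in\mathbb C^m$.

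Along $Z_0$, the map $d_xF_i$ trivialises $\nu$. Extend this trivialisation, and use it to regard $F_i$ as a local section of $\nu$ depending on $b$. Then $F_i$ vanishes on $\mathcal Z$, and along $Z_0\times\{0\}$ its $x$-derivative is the projection $T\mathbb P\to\nu$. Both properties pass to $F=\sum\rho_i(x)F_i$, where $(\rho_i)$ is a partition of unity near $C_0$.

By the implicit function theorem, near each point of $C_0\times\{0\}$ the set $\{F=0\}$ is a graph $x''=\tilde h(x',b)$. It contains the graph $\mathcal Z$, so the two coincide for $b\in B$. Hence they coincide in $L\times(B\cap P)$, for some compact neighbourhood $L$ of $C_0$ and some ball $P$. Shrink $P$ so that $Z_b\cap\bar A\subset L$ for $b\in B\cap P$. Then take $\widetilde{\mathcal Z}=\{F=0\}\cap((L\cap A)\times P)$. ∎

A *profile* is a triple $(s,b,f)$, where $s\in\Delta$, $b\in B\setminus D$, and $f:\mathbb P\to\mathbb C^m$ is smooth with

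$$f\equiv b\ \text{ on } I,\qquad f\equiv g(s)\ \text{ on } O.$$

Its *size* is $\max(|s|,|b|,\|f\|_{C^1})$. For a profile of small size, define $W=W(s,b,f)\subset\mathbb P$ by

$$W\cap I=Z_b\cap I,\qquad W\cap A=\{x\in A: x\in\widetilde Z_{f(x)}\},\qquad W\cap O=Y_s\cap O.$$

These prescriptions agree on overlaps by Lemma 2(a). If $f$ takes values in $B$, they say simply that

$$W=\{x\in U:x\in Z_{f(x)}\}\cup(Y_s\setminus U).$$

**Proposition 3.** *For all profiles of sufficiently small size, the sets $W(s,b,f)$ are closed symplectic submanifolds, and they are all isotopic.*

*Proof. Step 1: there is $\varepsilon>0$ such that every smooth path of profiles of size $<\varepsilon$ gives an isotopy.*

We check the hypothesis of Lemma 1. The set swept out in $\mathbb P\times[0,1]$ is closed, since it is closed over each of the open sets $I$, $A$ and $O$.

Over $I$, the fibre $Z_b$ is smooth. Over $O$, the fibre $Y_s$ is smooth for small $s$, since $\bar O\cap\Sigma=\emptyset$. In both regions (F1) supplies the required equations.

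Now let $x_0\in C$. If $x_0\notin Z_0$, then $W$ misses a fixed neighbourhood of $x_0$ whenever $f$ is small. If $x_0\in Z_0$, take $F$ from Lemma 2(b). Near $x_0$, the set $W$ has the equation $F(x,f(x))=0$, with differential

$$d_xF+d_bF\circ df.$$

Goodness is open, so this differential is good on a fixed neighbourhood of $x_0$ whenever $\|f\|_{C^1}$ is small. Finitely many of these neighbourhoods cover $C$, which gives $\varepsilon$.

*Step 2: any two sufficiently small profiles are joined by a chain of such paths.*

Fix a smooth function $\chi$ equal to 1 on $I$ and to 0 on $O$, and put

$$f_{s,b}=(1-\chi)\,g(s)+\chi\, b.$$

Choose a disc $\Delta'\ni0$ and a representative $B'$ as in (F2), so small that $(s,b,f_{s,b})$ has size $<\varepsilon$ for all $(s,b)\in\Delta'\times(B'\setminus D)$. By (F2), these special profiles are all joined to each other. Any sufficiently small profile $(s,b,f)$ has $(s,b)$ in this set, and the segment from $f$ to $f_{s,b}$ consists of profiles of size $<\varepsilon$. ∎

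A *local smoothing* of a variety $Y$ is a family $\mathcal X$ over a small disc, in an open set $U\supset\operatorname{Sing}Y$, with $X_0=Y\cap U$ and with $X_t$ smooth for $t\ne0$. A *cutoff* for it is a smooth function $\chi:\mathbb P\to[0,1]$, supported in $U$ and equal to 1 near $\operatorname{Sing}Y$.

**Corollary 4.** *For small $t\ne0$, the set $W_t$ in $(*)$ is a closed symplectic submanifold. Its isotopy class $[Y,\mathcal X]$ is independent of $t$ and $\chi$.*

*Proof.* Given cutoffs $\chi$ and $\chi'$, let $I$ and $O$ be the interiors of $\{\chi=\chi'=1\}$ and $\{\chi=\chi'=0\}$. Apply Proposition 3 with $\mathcal Y=Y\times\Delta$, $\mathcal Z=\mathcal X$, $D=\{0\}$ and $g=0$ to the profiles $(0,t,t\chi)$ and $(0,t',t'\chi')$. ∎

Taking $\chi$ with small support shows that $[Y,\mathcal X]$ depends only on the germ of $\mathcal X$ along $\operatorname{Sing}Y$. If $Y$ is smooth, $\chi\equiv0$ gives $[Y,\mathcal X]=[Y]$. If $U=\mathbb P$, then $\chi\equiv1$ gives $[Y,\mathcal X]=[X_t]$.

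**Corollary 5.** *Let $\mathcal Y,\mathcal Z,g$ be as at the start of this section. The class $[Y_s,\gamma^*\mathcal Z]$ is the same for all small $s$ and all arcs $\gamma$ in $B$ that are centred at $g(s)$ and leave $D$.*

*Proof.* Fix a cutoff $\chi$ for $Y_0$ in $U$, and let $I$ and $O$ be the interiors of $\{\chi=1\}$ and $\{\chi=0\}$. For small $s$ we have $\operatorname{Sing}Y_s\subset I$, so $\chi$ is also a cutoff for $Y_s$. Formula $(*)$ for $(Y_s,\gamma^*\mathcal Z)$ gives exactly $W(s,\gamma(t),\gamma(t\chi))$. As $t\to0$, the size of this profile tends to $\max(|s|,|g(s)|)$. So Proposition 3 applies. ∎

## 4. Proofs of the theorems

### The input from deformation theory

Every allowed singularity $(Y,p)$ has a *model*. By this we mean a deformation $\mathcal V\to(R,0)$ with three properties:

- $R$ is irreducible;
- the singular fibres are those over a proper analytic subgerm;
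- every admissible deformation of $(Y,p)$ is isomorphic, as a deformation, to a pull-back of $\mathcal V$.

*Setting (Q).* The model is the versal ℚ-Gorenstein deformation [KSB, §3], [HP, §2], whose base is smooth. For a Du Val point it is the usual semiuniversal deformation. The other points of class T have type $\frac1{dq^2}(1,dqa-1)$ with $\gcd(a,q)=1$, and the model is

$$\Big\{uv=z^{dq}+\sum_{k=0}^{d-1}r_kz^{kq}\Big\}\Big/\mu_q,\qquad\text{with weights }(1,-1,a).$$

Its pull-back along any arc, centred at $0$ or not, is ℚ-Gorenstein. Indeed, it is the quotient of a normal hypersurface by a finite group acting freely in codimension one.

*Setting (U).* An isolated singularity has a semiuniversal deformation, from which every deformation is induced (Grauert; see [GLS, §II.1.3]). The model is its restriction to the smoothing component $R$.

We must check that the classifying arc $\beta$ of an admissible deformation can be taken in $R$. For a trivial deformation, take $\beta=0$. For a smoothing, $\beta$ lies in a smoothing component, hence in $R$. These two cases suffice for Theorem A.

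For a general admissible deformation, use openness of versality [GLS, §II.1.3]: at each nearby point of its base, the semiuniversal family is versal for the multigerm of singular points of the fibre. The singular points over $\beta(s)$ are smoothable by hypothesis. Hence $\beta(s)$ is a limit of points with smooth fibre, and so lies in $R$.

### Matching the embeddings

A model classifies deformations only up to isomorphism. Two extra parameters account for their embeddings in $\mathbb P$.

**Lemma 6.** *Let $\mathcal X^1,\mathcal X^2$ be admissible families, defined near $\operatorname{Sing}Y$, whose central fibres equal $Y$ there. Then there are a family $\mathcal Z\subset U\times B$ over an irreducible germ and arcs $\gamma_1,\gamma_2$ centred at $0$, with $\mathcal X^i=\gamma_i^*\mathcal Z$ near $\operatorname{Sing}Y\times\{0\}$. The singular fibres of $\mathcal Z$ are those over a proper analytic subgerm $D$. In setting (Q), the pull-back of $\mathcal Z$ along any arc is ℚ-Gorenstein.*

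*Proof.* Work in affine coordinates centred at a singular point $p$. Extending the coordinate functions from the central fibre embeds the model as $\mathcal V\subset(\mathbb C^N\times R,0)$.

An isomorphism of deformations $\mathcal X^i\to\beta_i^*\mathcal V$ is the identity at $t=0$. It therefore has the form $(x,t)\mapsto(x+t\,a_i(x,t),t)$. Extend $a_i$ holomorphically to $(\mathbb C^N\times\mathbb C,0)$. The same formula then defines an automorphism of this ambient germ, so

$$X^i_t=\{x:\ x+t\,a_i(x,t)\in V_{\beta_i(t)}\}.$$

Over $(R\times\mathbb C^2,0)$, define

$$Z_{(r,t_1,t_2)}=\{x:\ x+t_1a_1(x,t_1)+t_2a_2(x,t_2)\in V_r\}.$$

Take $\gamma_1(t)=(\beta_1(t),t,0)$ and $\gamma_2(t)=(\beta_2(t),0,t)$. The family $\mathcal Z$ is isomorphic to $\mathcal V\times\mathbb C^2$, which gives the remaining assertions.

For several singular points, let $U$ be a disjoint union of small balls and take $B=\prod_pR_p\times\mathbb C^2$. This germ is again irreducible. ∎

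### Proof of Theorem B

Define $\langle Y\rangle=[Y,\mathcal X]$, where $\mathcal X$ is any admissible local smoothing of $Y$. One exists: apply Lemma 6 to the constant family, and pull $\mathcal Z$ back along an arc centred at $0$ that leaves $D$.

*The class is well defined.* By Lemma 6, any two admissible local smoothings have the form $\gamma_1^*\mathcal Z$ and $\gamma_2^*\mathcal Z$. Both arcs leave $D$, because the fibres for $t\ne0$ are smooth. Corollary 5, with $\mathcal Y=Y\times\Delta$ and $g=0$, shows that the two classes agree. Property (i) was noted after Corollary 4.

*The class is locally constant.* Let $\mathcal Y$ be admissible, and centre the coordinate $s$ at any point of the disc. Lemma 6, with $\mathcal X^1=\mathcal X^2=\mathcal Y$, gives $\mathcal Z$ and $g$ with $\mathcal Y|_U=g^*\mathcal Z$ for small $s$. By (F2), choose an arc $\gamma_s$ centred at $g(s)$ that leaves $D$. Then $\gamma_s^*\mathcal Z$ is an admissible local smoothing of $Y_s$. Hence

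$$\langle Y_s\rangle=[Y_s,\gamma_s^*\mathcal Z],$$

and Corollary 5 shows that this is independent of small $s$. Since the disc is connected, (ii) follows. ∎

### Proof of Theorem A

Use setting (Q) under hypothesis (1), and setting (U) under (1′). The families $\mathcal X$ and $\mathcal X'$ are admissible. So is $\mathcal Y$: being locally trivial, it has the same singularities in every fibre, and in case (1) its total space is ℚ-Gorenstein.

Projectively equivalent varieties have the same class. Indeed, every invertible matrix has the form $\exp M$, and the family $\exp(sM)Y$ is trivial, hence admissible. Theorem B now gives

$$[X_1]=\langle X_0\rangle=\langle Y_0\rangle=\langle Y_1\rangle=\langle X_0'\rangle=[X_1'].$$

By Lemma 1, $(X_1,\omega)$ and $(X_1',\omega)$ are symplectomorphic. ∎

## 5. Complements

### 5.1 Topological equisingularity

Suppose only that the fibres of $\mathcal Y$ are normal, that their singular points form disjoint holomorphic sections, and that the resolution graph is constant along each section.

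In case (1) this changes nothing. A cyclic quotient singularity is determined by its resolution graph [B], so the germs along each section are isomorphic. A family of isomorphic germs over a reduced base is trivial [HM].

In case (1′) the analytic type may now vary. The proof in [C2] uses the smoothing component of every singular point of every $Y_s$, so here we read (1′) as a hypothesis on all fibres of $\mathcal Y$. Then $\mathcal Y$ is admissible in setting (U), and our proof applies unchanged.

### 5.2 Higher dimensions and prescribed components

Both extensions in [C2, Remark 1.4] follow. The extension to higher dimensions is contained in setting (U).

For the other, let $X_0=X_0'$ have arbitrary isolated singularities. Suppose that at each of them the two smoothings are induced from the same irreducible component of the semiuniversal base. Use that component as $R$ in the proof of Lemma 6. Corollaries 4 and 5 then give

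$$[X_1]=[X_0,\mathcal X]=[X_0,\mathcal X']=[X_1'].$$

### 5.3 Canonical symplectic structures

We finish by recovering the applications in [C2, Theorems 1.3 and 1.5].

Let $Y$ be a projective surface with singularities of class T and ample canonical class. Embed it by a very ample Cartier multiple $kK_Y$, and consider $(W,\omega/k)$ with $W\in\langle Y\rangle$. The same definition applies to smooth canonically polarised varieties of any dimension, with $W=Y$.

*This symplectic manifold is independent of $k$.* Formula $(*)$ commutes with holomorphic embeddings of projective spaces, if the cutoff is pulled back. A suitably normalised Veronese map of degree $l$ pulls $\omega$ back to $l\omega$. Compose the $k$- and $l$-canonical embeddings with Veronese maps of degrees $l$ and $k$ respectively. This gives two embeddings $\varphi,\psi$ by sections of $klK_Y$. They are joined by the trivial family $[(1-s)\varphi:s\psi]$, so Theorem B applies.

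*It is constant in proper ℚ-Gorenstein families of such surfaces over a disc.* Locally on the base, a multiple of the relative canonical class embeds the family, and Theorem B applies again. Manetti's surfaces, which are not deformation equivalent [M], are joined by chains of such families [C2, proof of Theorem 1.5]. They are therefore canonically symplectomorphic.

Finally, let $Y$ be the canonical model of a minimal surface $S$ of general type. After a finite base change, a local smoothing $\mathcal X$ of its Du Val points has a simultaneous minimal resolution [T]. The set $\bigcup_t W_t\times\{t\}$, taken over a small disc including $t=0$, equals $\mathcal X$ near $\operatorname{Sing}Y\times\{0\}$. Elsewhere it is submersive over the disc, by the computation in Step 1 of Proposition 3.

Inserting the simultaneous resolution gives a proper submersion with fibres $S$ and $W_t$, whose total space maps to $\mathbb P$. By Ehresmann's theorem, $S$ is diffeomorphic to $W_t$, and $[\omega/k]$ corresponds to $c_1(K_S)$. The canonical models of a smooth family of minimal surfaces of general type over a disc form a Gorenstein family. So this symplectic structure on $S$ is invariant under deformation.

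## References

[B] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968), 336–358.

[C1] F. Catanese, *Symplectic structures of algebraic surfaces and deformation*, arXiv:math/0207254.

[C2] F. Catanese, *Canonical symplectic structures and deformations of algebraic surfaces*, Commun. Contemp. Math. 11 (2009), 481–493; arXiv:math/0608110.

[C3] F. Catanese, *Differentiable and deformation type of algebraic surfaces, real and symplectic structures*, in Lecture Notes in Math. 1938, Springer, 2008; arXiv:0705.1522.

[EU] J. D. Evans and G. Urzúa, *Antiflips, mutations, and unbounded symplectic embeddings of rational homology balls*, arXiv:1807.06073.

[GLS] G.-M. Greuel, C. Lossen and E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.

[HM] H. Hauser and G. Müller, *The trivial locus of an analytic map germ*, Ann. Inst. Fourier 39 (1989), 831–844.

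[HP] P. Hacking and Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010), 169–192; arXiv:0808.1550.

[KSB] J. Kollár and N. I. Shepherd-Barron, *Threefolds and deformations of surface singularities*, Invent. Math. 91 (1988), 299–338.

[M] M. Manetti, *On the moduli space of diffeomorphic algebraic surfaces*, Invent. Math. 143 (2001), 29–76; arXiv:math/9802088.

[T] G. N. Tjurina, *Resolution of singularities of flat deformations of rational double points*, Funct. Anal. Appl. 4 (1970), 68–73.
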